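\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{charter,eucal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\Aut{\mathrm{Aut}}
\def\id{\mathrm{id}}
\def\eop{\hspace*{\fill}$\blacksquare$}

\newcommand{\mA}{\mathcal{A}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}

\title[A short proof of higher decomposition]{Double covers and generalized quadrangles: a short proof of higher decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
J.~A.~Thas and K.~Thas proved that every $2$-cover of the geometry of subtended ovoids by the affine part of a Kantor-Knuth generalized quadrangle comes from an automorphism of the quadrangle. We give a short proof which rests on one eigenvalue inequality. It uses no special property of the Kantor-Knuth quadrangles, and yields the result for every finite generalized quadrangle of order $(s,s^2)$ with a doubly subtended subquadrangle of order $s$.
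\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
{\footnotesize
\tableofcontents
}

\section{Introduction}

\subsection{Decomposition laws}

Let $\mS$ be a finite generalized quadrangle of order $(s,s^2)$, $s \geq 2$, with a subquadrangle $\mS'$ of order $s$. Deleting $\mS'$ leaves a geometry $\mA$. Every point of $\mA$ subtends an ovoid of $\mS'$, and these ovoids are the points of a second geometry $\mE$, which comes with a projection $\pi: \mA \to \mE$ (definitions are in section \ref{basic}). For $\mW(2^n)$ inside $\mQ(5,2^n)$, Cardinali and Sastry \cite{CS} asked whether each $2$-cover $\gamma: \mA \to \mE$ has the form
\begin{equation}
\gamma = \pi \circ \widetilde{\alpha},
\end{equation}
with $\widetilde{\alpha}$ an automorphism of $\mS$ stabilizing $\mS'$. J.~A.~Thas and K.~Thas \cite{part1} named this \emph{higher decomposition}, and established it for $\mQ(4,q)$ inside $\mQ(5,q)$. They also proved \emph{lower decomposition}: every cover equals $\alpha \circ \pi$ for an automorphism $\alpha$ of $\mE$.

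The main theorem of their sequel \cite[Theorems 1.2, 6.1 and 6.5]{part2} extends higher decomposition to the Kantor-Knuth quadrangles. The proof constructs $\widetilde{\alpha}$ on one class of points and lines after another, by means of a line of translation points, grids, and the projective model of a translation quadrangle. Translation ovoids are used to show that the special line is fixed. A second proof in \cite{part2}, which compares known group orders, applies when the defining field automorphism is an involution.

We prove the following statement. The theorem of \cite{part2} is the case in which $\mS$ is a Kantor-Knuth quadrangle.

\begin{theorem}
\label{main}
Let $\mS$ be a finite generalized quadrangle of order $(s,s^2)$, $s \geq 2$, let $\mS'$ be a subquadrangle of order $s$, and let $\gamma: \mA \to \mE$ be a $2$-cover. Then $\gamma$ induces an automorphism $\overline{\alpha}$ of $\mS'$, exactly two automorphisms $\widetilde{\alpha}$ of $\mS$ extend $\overline{\alpha}$, and both satisfy $\gamma = \pi \circ \widetilde{\alpha}$.

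If every subtended ovoid of $\mS'$ is subtended by exactly two points, the same holds for every cover $\gamma: \mA \to \mE$.
\end{theorem}

The proof quotes only textbook facts on finite quadrangles. In particular it assumes nothing from \cite{part1,part2}, and lower decomposition is reproved along the way.

\subsection{Signs on triangles}

A double cover of a graph is described by a sign on each edge. For $\pi$, the product of the signs around a triangle of $\mE$ is $+1$ precisely when the triangle lies on a line, because $\mS$ has no proper triangles. So $\mE$ determines these products. An eigenvalue estimate shows that they in turn determine the cover, and therefore each automorphism of $\mE$ lifts.

The ingredients have the following origins. Doubly subtended subquadrangles and their semi partial geometries were studied by Brown \cite{Brown}, and the facts in section \ref{double} are essentially his; see also \cite{part1}. The idea of treating these double covers by first cohomology is also due to Brown, who used it to characterize $\mQ(5,q)$ \cite{Brown2}. The inequality in section \ref{signs} is a signed form of Oppenheim's trickling down argument \cite{Opp}, which descends from Garland's method \cite{Gar}. That argument has been applied to covers before, for instance by Chapman and Lubotzky \cite[\S 4]{CL}. A different, combinatorial, vanishing criterion for the first cohomology of clique complexes is given in \cite{CGJM}. What we add is the observation that the parameters of $\mE$ alone make the inequality strong enough to force the cover to be unique.

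\subsection{Organization}

Section \ref{basic} fixes the terminology. In section \ref{double} we compute the eigenvalues of the collinearity graph of $\mE$, and section \ref{signs} contains the lemma on signs. Theorem \ref{main} and its consequences are obtained in section \ref{dec}.

\section{Basic geometric notions}
\label{basic}

\subsection{Quadrangles}

In a finite \emph{generalized quadrangle} (GQ) of \emph{order $(s,t)$}, lines have $s+1$ points, points are on $t+1$ lines, two points are on at most one line, and a point off a line is collinear with exactly one point of that line. Order $s$ means order $(s,s)$. We write $x \sim y$, and call $x$ and $y$ \emph{neighbours}, if they are distinct collinear points.

Two noncollinear points have $t+1$ common neighbours. Pairwise collinear points lie on one line, so the lines are the maximal sets of pairwise collinear points. Hence a permutation of the points which preserves $\sim$ and $\not\sim$ is an automorphism. We also need the theorem of Bose and Shrikhande \cite[1.2.4]{PT}:
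\begin{itemize}
\item[(BS)]
in a GQ of order $(s,s^2)$, $s \geq 2$, any three pairwise noncollinear points have exactly $s+1$ common neighbours.
\end{itemize}

\subsection{Subquadrangles and ovoids}
\label{sub}

From now on, $\mS$ is a finite GQ of order $(s,s^2)$, $s \geq 2$, and $\mS'$ is a subquadrangle of order $s$. Points and lines of $\mS$ which do not belong to $\mS'$ are called \emph{affine}. Every affine line contains exactly one point of $\mS'$ \cite[2.2.1]{PT}, its \emph{foot}. Every point of $\mS'$ is the foot of $s^2 - s > 0$ affine lines.

All lines through an affine point $x$ are affine. Their $s^2+1$ feet are the neighbours of $x$ in $\mS'$, and form the \emph{ovoid $\mO_x$ subtended by $x$}. If $x \sim y$ are affine, then $\mO_x \cap \mO_y$ consists of the foot of $xy$.

It follows that distinct points subtending the same ovoid are noncollinear, and that this ovoid is their full set of common neighbours. Since $s^2+1 > s+1$, (BS) shows that no ovoid is subtended by three points.

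\subsection{The geometries $\mA$ and $\mE$}

The affine points and lines form the geometry $\mA$. For an affine line $M$, the $s$ ovoids subtended by its affine points form the \emph{rosette} $R_M$; their only common point is the foot of $M$. The geometry $\mE$ has the subtended ovoids as points and the rosettes as lines, and $\pi$ is given by $x \mapsto \mO_x$ and $M \mapsto R_M$.

\subsection{Covers}
\label{covers}

A \emph{cover} $\gamma: \mA \to \mE$ is an incidence preserving map, taking points to points and lines to lines, which maps the lines through each point $x$ bijectively to those through $\gamma(x)$, and the points of each line $M$ bijectively to those of $\gamma(M)$. It is a \emph{$2$-cover} if every point and line of $\mE$ has exactly two preimages.

Following \cite{part1}, we say that $\gamma$ \emph{induces} the automorphism $\overline{\alpha}$ of $\mS'$ if, for every affine line $M$, $\overline{\alpha}$ sends the foot of $M$ to the common point of the ovoids in $\gamma(M)$. There is at most one such $\overline{\alpha}$.

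If a $2$-cover exists, then $\mA$ has twice as many points as $\mE$. As no ovoid is subtended three times, $\mS'$ is then \emph{doubly subtended}: each subtended ovoid is subtended by exactly two points. \emph{We assume this for the rest of the paper.} It remains to prove Theorem \ref{main} for an arbitrary cover under this assumption.

\section{Basic properties of doubly subtended subquadrangles}
\label{double}

\subsection{The involution}

For an affine point $x$, let $x'$ be the other point which subtends $\mO_x$. By section \ref{sub}, $x \not\sim x'$, and \emph{no affine point is a neighbour of both $x$ and $x'$}.

\begin{lemma}
\label{twin}
If $\mO_x \ne \mO_y$, then $\vert \mO_x \cap \mO_y \vert = 1$ when $y \sim x$ or $y \sim x'$, and $\vert \mO_x \cap \mO_y \vert = s+1$ otherwise. The map $\tau$ which fixes the points of $\mS'$ and sends each affine point $x$ to $x'$ is an automorphism of $\mS$.
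\end{lemma}

{\em Proof}.\quad
The first case was noted in section \ref{sub}. In the second, $\mO_x \cap \mO_y$ is the set of common neighbours of the pairwise noncollinear points $x, x', y$, and (BS) applies.

Let $x \sim y$ be affine. Then $\vert \mO_x \cap \mO_{y'} \vert = 1$, so $y' \sim x$ or $y' \sim x'$. As $x$ is not a neighbour of both $y$ and $y'$, we get $x' \sim y'$. Since also $\mO_x = \mO_{x'}$, the involution $\tau$ preserves collinearity. \eop

\subsection{The collinearity graph of $\mE$}
\label{graph}

Let $\Gamma$ be the graph on the points of $\mE$ in which two distinct points are adjacent if they lie on a rosette. If $\mO_x$ and $\mO_y$ are adjacent, then by Lemma \ref{twin} exactly two lines join a point of $\{x,x'\}$ to a point of $\{y,y'\}$. They are interchanged by $\tau$, so they give the same rosette. Thus \emph{two points of $\mE$ lie on at most one line}.

Likewise, each rosette through $\mO_x$ comes from a line through $x$, and this line is unique because the rosette determines its foot. So $\pi$ is a cover.

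\begin{lemma}
\label{srg}
The graph $\Gamma$ is connected and regular of valency $k$, each edge lies in $\lambda$ triangles, and the eigenvalues of its adjacency matrix $A$ on the vectors with sum zero are at most $r$, where
\begin{equation}
k = (s-1)(s^2+1), \qquad \lambda = (s-1)(s+2), \qquad r = s-1.
\end{equation}
\end{lemma}

{\em Proof}.\quad
The vertices adjacent to $\mO_x$ correspond bijectively to the affine neighbours $z$ of $x$, which gives $k$. The vertex $\mO_z$ is also adjacent to $\mO_y \neq \mO_x$ if and only if $z \sim y$ or $z \sim y'$, and these cases exclude each other.

Two noncollinear affine points $x, y$ have $s^2 + 1 - \vert \mO_x \cap \mO_y \vert$ affine common neighbours, and two collinear ones have $s-2$. By Lemma \ref{twin}, adjacent vertices therefore have $(s-2) + s^2 = \lambda$ common neighbours, and nonadjacent vertices have $\mu = 2(s^2 - s) > 0$. So $\Gamma$ is connected, and
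\[
A^2 = kI + \lambda A + \mu(J - I - A),
\]
with $J$ the all-one matrix. On the vectors with sum zero this reads
\[
\big(A - (s-1)I\big)\big(A + (s-1)^2I\big) = 0,
\]
which proves the last claim. \eop

\medskip
As $s^2+1 < (s+2)(s+1)$, these parameters satisfy
\begin{equation}
\label{key}
kr < \lambda(\lambda - r).
\end{equation}

\section{Signed graphs}
\label{signs}

\begin{lemma}
\label{sign}
Let $\Gamma$ be a finite connected graph of valency $k$ in which each edge lies in $\lambda$ triangles. Suppose that the eigenvalues of its adjacency matrix $A$ on the vectors with sum zero are at most $r \geq 0$, and that {\rm (\ref{key})} holds. Give each edge $uv$ a sign $c(u,v) = c(v,u) = \pm 1$, in such a way that the product around every triangle is $1$. Then the vertices can be given signs $\epsilon(v) = \pm 1$ such that $c(u,v) = \epsilon(u)\epsilon(v)$ for all edges $uv$.
\end{lemma}

{\em Proof}.\quad
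Note that (\ref{key}) forces $\lambda > r$. Let $C$ be the symmetric matrix with $C_{uv} = c(u,v)$ on edges and $0$ elsewhere. Let $\rho$ be its largest eigenvalue, with unit eigenvector $f$. Any column $g$ of $C$ has $g^TCg = k\lambda$ and $\Vert g \Vert^2 = k$, so
\begin{equation}
\label{low}
\rho \geq \lambda.
\end{equation}

Now let $g$ be any vector supported on the set $N$ of neighbours of a vertex, and let $\sigma$ be the sum of its entries. Write $g = (\sigma/k)\one_N + h$, with $\one_N$ the characteristic vector of $N$, so that $h$ is supported on $N$ and has sum zero. The graph induced on $N$ has valency $\lambda$, hence
\begin{equation}
\label{local}
g^TAg \ =\ \lambda\frac{\sigma^2}{k} + h^TAh \ \leq\ \lambda\frac{\sigma^2}{k} + r\Vert h \Vert^2 \ =\ r\Vert g \Vert^2 + (\lambda - r)\frac{\sigma^2}{k}.
\end{equation}

For each vertex $v$, apply this to the vector $g_v(u) = C_{vu}f(u)$, whose entries have sum $\rho f(v)$. We have $\sum_v \Vert g_v \Vert^2 = k$. The condition on triangles gives $\sum_v C_{vu}A_{uw}C_{vw} = \lambda C_{uw}$, so $\sum_v g_v^TAg_v = \lambda f^TCf = \lambda\rho$. Summing (\ref{local}) over $v$ yields $\lambda\rho \leq rk + (\lambda - r)\rho^2/k$, that is,
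\begin{equation}
(\rho - k)\big((\lambda - r)\rho - kr\big) \ \geq\ 0.
\end{equation}
The second factor is positive by (\ref{low}) and (\ref{key}). So $\rho \geq k$, and
\[
\sum_{\text{edges } uv} \big(f(u) - c(u,v)f(v)\big)^2 \ =\ k - \rho \ \leq\ 0.
\]
Thus $f(u) = c(u,v)f(v)$ on every edge. As $\Gamma$ is connected, $f$ has no zero entry, and we let $\epsilon(v)$ be the sign of $f(v)$. \eop

\section{Decomposition laws for doubly subtended subquadrangles}
\label{dec}

{\em Proof of Theorem \ref{main}}.\quad
Let $\gamma: \mA \to \mE$ be any cover, and let $\Gamma$ be the graph of section \ref{graph}.

\medskip
{\bf Step 1: $\gamma = \alpha \circ \pi$ with $\alpha \in \Aut(\mE)$.}\quad
(Compare \cite[\S 4]{part1}.) Suppose that $\gamma(x) = \gamma(y)$ with $x \ne y$. Then $x \not\sim y$, since $\gamma$ is injective on the points of a line. If $x$ and $y$ had an affine common neighbour $z$, then $\gamma(zx)$ and $\gamma(zy)$ would be distinct lines of $\mE$ through the distinct points $\gamma(z)$ and $\gamma(x)$, which is impossible. So all $s^2+1$ common neighbours lie in $\mS'$, whence $\mO_x = \mO_y$ and $y = x'$.

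Since $\mA$ has twice as many points as $\mE$, it follows that $\gamma$ is onto on points and that its fibers are exactly the pairs $\{x,x'\}$. So $\alpha: \mO_x \mapsto \gamma(x)$ is a permutation of the points of $\mE$. It maps each rosette $R_M$ onto the rosette $\gamma(M)$, and by finiteness it is an automorphism.

\medskip
{\bf Step 2: $\alpha$ lifts to $\mA$.}\quad
Label the two affine points over each vertex $u$ of $\Gamma$ as $u_1$ and $u_{-1}$. By section \ref{graph}, each edge $uv$ has a sign $b(u,v) = b(v,u)$ such that
\begin{equation}
\label{b}
u_i \sim v_j \quad \Longleftrightarrow \quad ij = b(u,v).
\end{equation}
The product of $b$ around a triangle $uvw$ is $1$ if and only if some $u_i, v_j, w_l$ are pairwise collinear, that is, if and only if $u,v,w$ lie on one rosette. This property is preserved by $\alpha$. So
\[
c(u,v) = b(u,v)\,b(\alpha(u),\alpha(v))
\]
has product $1$ around every triangle. By Lemmas \ref{srg} and \ref{sign}, $c(u,v) = \epsilon(u)\epsilon(v)$ for suitable signs $\epsilon$. Define a permutation $\varphi$ of the affine points by
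\[
\varphi(u_i) = \alpha(u)_{\epsilon(u)i}.
\]
By (\ref{b}), $\varphi$ preserves $\sim$ and $\not\sim$. The lines of $\mA$ are its maximal sets of pairwise collinear points, so $\varphi \in \Aut(\mA)$. Also $\pi \circ \varphi = \alpha \circ \pi = \gamma$, first on points and then on lines.

\medskip
{\bf Step 3: every $\varphi \in \Aut(\mA)$ extends uniquely to $\mS$.}\quad
Two distinct affine lines $M, N$ have the same foot if and only if no affine point of $M$ is a neighbour of an affine point of $N$. Indeed, if the feet coincide, such a pair would give a triangle. If they differ, then, as $s \geq 2$, some affine point of $M$ is not collinear with the foot of $N$, and so has an affine neighbour on $N$.

Hence $\varphi$ extends to a permutation $\widetilde{\alpha}$ of the points of $\mS$ which sends the foot of $M$ to the foot of $\varphi(M)$, and any extension must do this. It preserves $\sim$ and $\not\sim$ for pairs which contain an affine point. Two distinct points of $\mS'$ are noncollinear if and only if they have an affine common neighbour: noncollinear points have $s^2+1$ common neighbours, only $s+1$ of them in $\mS'$, while the common neighbours of collinear points lie on their line in $\mS'$. So $\widetilde{\alpha}$ is an automorphism of $\mS$ stabilizing $\mS'$.

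For the $\varphi$ of Step 2 we have $\gamma(M) = R_{\varphi(M)}$, and the common point of this rosette is the foot of $\varphi(M)$. So $\gamma$ induces the restriction $\overline{\alpha}$ of $\widetilde{\alpha}$ to $\mS'$, and $\gamma = \pi \circ \widetilde{\alpha}$.

\medskip
{\bf Step 4: there are exactly two extensions.}\quad
Let $\beta$ be an automorphism of $\mS$ which stabilizes every pair $\{x,x'\}$; this is the case if $\beta$ fixes $\mS'$ pointwise. If $\beta$ fixes $x$, and $y \sim x$ is affine, then $\beta$ fixes $y$, because $y' \not\sim x$. As $\Gamma$ is connected, $\beta$ fixes either all affine points or none. By the uniqueness in Step 3, $\beta \in \{\id,\tau\}$.

So the extensions of $\overline{\alpha}$ are $\widetilde{\alpha}$ and $\tau \circ \widetilde{\alpha}$. Since $\pi \circ \tau = \pi$, both decompose $\gamma$. \eop

\medskip
We end with the consequences for automorphisms; compare \cite[Theorem 6.4 and Corollary 6.6]{part2}.

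\begin{corollary}
If $\mS'$ is doubly subtended, then $\Aut(\mA) \cong \Aut(\mS)_{\mS'}$, and the action on subtended ovoids gives an isomorphism $\Aut(\mS)_{\mS'}/\langle \tau \rangle \cong \Aut(\mE)$.
\end{corollary}

{\em Proof}.\quad
The first isomorphism is Step 3. The action on $\mE$ is onto $\Aut(\mE)$ by Steps 2 and 3, and has kernel $\langle \tau \rangle$ by Step 4. \eop

\begin{corollary}
If $\mS$ is a nonclassical Kantor-Knuth quadrangle and $\mS'$ is doubly subtended, then for every cover $\gamma$ the automorphism $\overline{\alpha}$ fixes the line of translation points.
\end{corollary}

{\em Proof}.\quad
Such a quadrangle has exactly one line of translation points, and this line belongs to $\mS'$ (see \cite{TGQ}). It is therefore fixed by $\widetilde{\alpha}$, and so by $\overline{\alpha}$. \eop

\begin{remark}
{\rm
Steps 2 and 3 apply without change to an isomorphism $\alpha: \mE_1 \to \mE_2$ between the geometries of two doubly subtended pairs $(\mS_1,\mS_1')$ and $(\mS_2,\mS_2')$; one takes $c(u,v) = b_1(u,v)\,b_2(\alpha(u),\alpha(v))$. Brown \cite[Theorem 3.3]{Brown} showed that $\mE$ determines $\mS'$ together with its subtended ovoids. We see that $\mE$ determines $\mS$ as well.
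}
\end{remark}

\end{document}
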